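\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering for NLS on hyperbolic space]
{A short proof of scattering for nonlinear Schr\"odinger equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

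\begin{abstract}
We give a short proof of the theorems of Banica, Carles and Staffilani on the defocusing nonlinear Schr\"odinger equation in $\HH^n$: small data scattering in $L^2$, existence of wave operators in $H^1$, and asymptotic completeness. Like the later arguments of Anker--Pierfelice and Ionescu--Staffilani, it works for all $n\ge2$ without symmetry. The Morawetz inequality comes from the vector field $y\dd_y$ of the half-space model. The dispersive estimate is read off from the formula for the heat kernel, with no Fourier analysis. A single fixed point argument serves for all three theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We consider the large time behavior of solutions to the defocusing equation
\begin{equation}\label{eq:nls}
i\dd_tu+\Delta u=F(u):=|u|^{2\si}u\quad;\quad U(-t)u(t)\big|_{t=t_0}=\varphi,
\end{equation}
where $U(t)=e^{it\Delta}$ and $\Delta$ is the Laplace--Beltrami operator of hyperbolic space. We work in the half-space model: for $n\ge2$,
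\[
\HH^n=\{\Omega=(x,y)\ ;\ x\in\R^{n-1},\ y>0\},\qquad ds^2=y^{-2}(dx^2+dy^2).
\]
With $\rho=(n-1)/2$, the volume element and the Laplacian are
\[
d\Omega=y^{-n}dx\,dy\quad;\quad \Delta=y^2\Delta_x+(y\dd_y)^2-2\rho\,y\dd_y .
\]
The time $t_0$ may be infinite, in which case $\varphi$ is an asymptotic state. By a solution of \eqref{eq:nls} we mean a solution of
\begin{equation}\label{eq:duhamel}
u(t)=U(t)\varphi-i\int_{t_0}^tU(t-s)F(u(s))\,ds=:\Phi(u)(t).
\end{equation}
Throughout, $0<\si<2/(n-2)$ (any $\si>0$ if $n=2$), and
\[
q=2\si+2,\qquad \delta=n\Big(\frac12-\frac1q\Big)\in\,]0,1[,\qquad p=\min\Big(q,\frac2\delta\Big).
\]

Banica, Carles and Staffilani \cite{BCS} discovered that, unlike in $\R^n$, no power $\si>0$ is long range on $\HH^n$. Our aim is to give a simpler proof of their three theorems. The first concerns small data.

\begin{theo}\label{theo:L2}
Let $n\ge2$, $0<\si\le2/n$ and $t_0\in\overline\R$. There is $\epsilon=\epsilon(n,\si)>0$ such that for $\|\varphi\|_{L^2}<\epsilon$, \eqref{eq:nls} has exactly one solution $u\in C(\R;L^2)\cap L^q(\R\times\HH^n)$. It satisfies $\|u(t)\|_{L^2}=\|\varphi\|_{L^2}$ for all $t$, and for some $u_\pm\in L^2$,
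\[
\|u(t)-U(t)u_\pm\|_{L^2}\to0\quad\text{as }t\to\pm\infty .
\]
When $t_0=\pm\infty$, the corresponding state $u_\pm$ equals $\varphi$.
\end{theo}

The second gives the wave operators for data of any size.

\begin{theo}\label{theo:wave}
Let $n\ge2$, $0<\si<2/(n-2)$, $t_0=-\infty$ and $\varphi=u_-\in H^1$. For $T$ large, \eqref{eq:duhamel} has exactly one solution in
\[
C\cap L^\infty(]-\infty,-T];H^1)\cap L^p(]-\infty,-T];W^{1,q}).
\]
It extends to a solution $u\in C\cap L^\infty(\R;H^1)$, which is the only solution in $C(\R;H^1)$ such that
\[
\|u(t)-U(t)u_-\|_{H^1}\to0\quad\text{as }t\to-\infty .
\]
\end{theo}

In the arXiv version of \cite{BCS}, the time exponent in this statement is printed as $2\si+2$. This is our $p$ when $\si\le2/n$. For $\si>2/n$ it is a misprint: the proof given there (see \cite[Proposition~2.4]{BCS}) yields our $p=(4\si+4)/(n\si)$, and Appendix~\ref{sec:exponent} shows that $2\si+2$ is impossible.
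\smallbreak

The third theorem, asymptotic completeness, is the main one.

\begin{theo}\label{theo:CA}
Let $n\ge2$, $0<\si<2/(n-2)$, $t_0=0$ and $\varphi=u_0\in H^1$. Then \eqref{eq:nls} has exactly one solution $u\in C(\R;H^1)$. It belongs to $L^\infty(\R;H^1)\cap L^p(\R;W^{1,q})$, and to $L^4(\R\times\HH^3)$ if $n=3$. For some $u_\pm\in H^1$,
\[
\|u(t)-U(t)u_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty .
\]
\end{theo}

In each theorem, uniqueness implies that $u(t)$ and $u_\pm$ are radial when $\varphi$ is. In \cite{BCS} the data are radial, except when $n=3$ and $2/3<\si<2$, and Theorem~\ref{theo:CA} is limited to $n=3$. These restrictions were removed by Anker and Pierfelice \cite{AP} and by Ionescu and Staffilani \cite{IS}. The statements above are therefore known, and our contribution is the proof.
\smallbreak

It rests on two observations. The first is that the vertical momentum is monotone:
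\begin{equation}\label{eq:mono}
\frac d{dt}\IM\int_{\HH^n}\overline u\,y\dd_yu\,d\Omega=-2\|y\nabla_xu\|_{L^2}^2-\frac{(n-1)\si}{\si+1}\|u\|_{L^q}^q .
\end{equation}
This takes two integrations by parts, and gives $u\in L^q(\R\times\HH^n)$ at once. The second is that the only linear estimate we need,
\begin{equation}\label{eq:disp}
\|U(t)f\|_{L^q}\lesssim|t|^{-2/p}\|f\|_{L^{q'}},
\end{equation}
follows from crude bounds on the kernel, which are immediate in the variable $z=\cosh r$, with $r$ the geodesic distance.

\begin{nota}
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n$, $\si$ and other fixed exponents. The conjugate exponent of $a$ is $a'$, and $\langle f,g\rangle=\int f\overline g\,d\Omega$. The closure of an interval $I$ in $\overline\R=[-\infty,+\infty]$ is $\overline I$. We set $\Lambda=(1-\Delta)^{1/2}$ and $H^s=\Lambda^{-s}L^2$.
\end{nota}

Section~\ref{sec:review} compares our argument with the earlier ones and lists the facts that we quote. In Section~\ref{sec:linear} we prove \eqref{eq:disp} and set up the fixed point argument. Theorems~\ref{theo:L2} and \ref{theo:wave} follow in Sections~\ref{sec:small} and \ref{sec:wave}. Identity \eqref{eq:mono} is proved in Section~\ref{sec:morawetz}, and Theorem~\ref{theo:CA} in Section~\ref{sec:CA}.

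\section{A review of scattering theory in $\HH^n$}\label{sec:review}

\subsection{Earlier proofs}

The argument of \cite{BCS} combines the weighted radial Strichartz estimates of \cite{Ba,Pi} with an interaction Morawetz inequality on $\HH^3\times\HH^3$, following \cite{TVZ}. Banica, Carles and Duyckaerts \cite{BCD} treated $n\ge4$ with a one-particle Morawetz inequality. Their proof quotes the weighted endpoint estimates of \cite{Pi}, so it is confined to radial solutions.
\smallbreak

The closest work is \cite{IS}, which contains the simplest proof of Theorem~\ref{theo:CA} that we know of. We keep its overall plan: a global $L^q_{t,x}$ bound, combined with Strichartz estimates for a wider range of exponents than in $\R^n$. Each step is shortened.

\emph{Morawetz inequality.} In \cite{IS}, a radial weight $a$ is constructed by solving $\Delta a=1$. One checks that $\nabla a$ is bounded and that $a$ is convex, and inserts $a$ in the covariant virial identity, in the tradition of \cite{LS}. We obtain the same inequality from \eqref{eq:mono}, with no weight to construct and no Hessian to compute. We know of no earlier use of the multiplier $y\dd_y$ for this purpose.

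\emph{Dispersion.} In \cite{IS}, the kernel of $U(t)$ is estimated by a dyadic analysis of oscillatory integrals, using expansions of spherical functions and symbol bounds for the Harish-Chandra function. In \cite{AP}, sharp pointwise bounds are derived from the explicit kernel, the even dimensions being delicate, and are combined with the Kunze--Stein phenomenon in Lorentz spaces. Proposition~\ref{prop:disp} is a case of \cite[Theorem~3.4]{AP}, and our proof borrows from there the explicit kernel, its expansion by the chain rule, and the idea of splitting the integral in even dimensions. The saving comes from the variable $z$, and from asking only for a uniform bound at small times and a non-sharp bound at large times. In place of the Kunze--Stein phenomenon we use Schur's test with the function $y^\rho$, an elementary form of Herz's majorization principle (see \cite{Co}).

\emph{Nonlinear estimates.} We use one pair $(p,q)$, and neither an endpoint estimate nor estimates between different pairs. The fixed point scheme is the Euclidean one of Kato \cite{Ka} and Cazenave--Weissler \cite{CW}, with the exponents of \cite[Sections~2.2 and 5]{BCS}.

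\subsection{Quoted facts}\label{sec:facts}

Besides the Riesz--Thorin theorem, Schur's test and the Hardy--Littlewood--Sobolev inequality on $\R$, we use the following classical facts. None of them involves the Schr\"odinger equation. Let $1<a<\infty$.

\begin{itemize}
\item The space $C_0^\infty$ is dense in $W^{1,a}$ and in $H^2$. We have $W^{1,a}\subset L^b$ if $a\le b<\infty$ and $1/a-1/b\le1/n$ (see \cite{He,St}). In particular, $H^1\subset L^q$ and $W^{1,q'}\subset L^2$.
\item The operator $\Lambda$ is an isomorphism from $W^{1,a}$ onto $L^a$, and $e^{\eps\Delta}$ is a strongly continuous contraction semigroup on $L^a$ (see \cite{St,Bak}, or \cite[Section~2]{AP} for the first point).
\item For $\tau>0$, the kernel of $e^{\tau\Delta}$ is $K_\tau(\cosh d(\Omega,\Omega'))$, where
\begin{equation}\label{eq:dist}
\cosh d(\Omega,\Omega')=\frac{|x-x'|^2+y^2+y'^2}{2yy'},
\end{equation}
and $K_\tau$ is explicit \cite{GN}. Define $\theta$ on $[1,\infty[$ by $\theta(\cosh r)=r^2$, and let $G_\tau=e^{-\theta/4\tau}$. Since $(\sinh r)^{-1}\dd_r=\dd_z$ for $z=\cosh r$, the formulas read
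\begin{equation}\label{eq:heat}
K_\tau(z)=c_n\frac{e^{-\rho^2\tau}}{\sqrt\tau}\times
\begin{cases}
G_\tau^{(m)}(z)&\text{if }n=2m+1,\\[1mm]
\displaystyle\int_0^\infty G_\tau^{(m+1)}(z+w)\frac{dw}{\sqrt w}&\text{if }n=2m+2.
\end{cases}
\end{equation}
\end{itemize}

\section{Dispersive inequalities and consequences}\label{sec:linear}

\subsection{The dispersive estimate}

\begin{lem}\label{lem:kernel}
Let $\mu<\rho$. For $\RE\tau>0$ and $z\ge1$, the function \eqref{eq:heat} satisfies
\[
|K_\tau(z)|\lesssim|\tau|^{-n/2}\ \text{ if }|\tau|\le1\quad;\quad
|K_\tau(z)|\lesssim|\tau|^{-3/2}z^{-\mu}\ \text{ if }|\tau|\ge1 .
\]
\end{lem}

\begin{proof}
Fix $\beta\in\,]1/2,1[$. We have
\[
\theta'(z)=\frac{2r}{\sinh r}=2\int_0^\infty\frac{ds}{z+\cosh s},\qquad z+\cosh s\ge z^\beta(\cosh s)^{1-\beta}.
\]
Differentiating under the integral gives $|\theta^{(j)}(z)|\lesssim z^{-j\beta}$ for $j\ge1$. Now $|G_\tau|\le1$, and $G_\tau^{(j)}/G_\tau$ is a linear combination of terms $\tau^{-l}\theta^{(j_1)}\cdots\theta^{(j_l)}$, where the $j_i\ge1$ add up to $j$. Hence
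\begin{equation}\label{eq:G}
|G_\tau^{(j)}(z)|\lesssim\big(|\tau|^{-1}+|\tau|^{-j}\big)z^{-j\beta},\qquad j\ge1 .
\end{equation}
For $|\tau|\ge1$, this bounds $|\tau|^{3/2}|K_\tau(z)|$ by $Cz^{-m\beta}$ if $n$ is odd, and by $Cz^{1/2-(m+1)\beta}$ if $n$ is even. Both exponents tend to $-\rho$ as $\beta\to1$, which proves the second estimate.

For $h=|\tau|\le1$, we have $|G_\tau^{(j)}|\lesssim h^{-j}$ for all $j\ge0$. This settles odd $n$. For even $n$, an integration by parts on $[h,\infty[$ turns the integral in \eqref{eq:heat} into
\[
\int_0^hG_\tau^{(m+1)}(z+w)\frac{dw}{\sqrt w}-\frac{G_\tau^{(m)}(z+h)}{\sqrt h}+\frac12\int_h^\infty G_\tau^{(m)}(z+w)\frac{dw}{w^{3/2}} .
\]
Each term is $O(h^{-m-1/2})$, so $|K_\tau|\lesssim h^{-m-1}=h^{-n/2}$.
\end{proof}

\begin{lem}\label{lem:schur}
If $\mu>2\rho/q$, then the kernel $(\cosh d(\Omega,\Omega'))^{-\mu}$ defines a bounded operator from $L^{q'}$ to $L^q$.
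\end{lem}

\begin{proof}
Let $\nu=\mu q/2>\rho$. Using \eqref{eq:dist}, integrating in $x'$, and setting $y'=sy$, we find
\[
\int_{\HH^n}(\cosh d(\Omega,\Omega'))^{-\nu}\,y'^\rho\,d\Omega'=Cy^\rho\int_0^\infty\Big(s+\frac1s\Big)^{\rho-\nu}\frac{ds}s=C'y^\rho .
\]
By Schur's test, the kernel $(\cosh d)^{-\nu}$ is bounded on $L^2$. Let $f=f(\Omega')$ and $g=g(\Omega)$ be nonnegative, with norm one in $L^{q'}$. H\"older's inequality gives
\[
\iint\frac{fg}{(\cosh d)^{\mu}}\le\bigg(\iint\frac{f^{q'/2}g^{q'/2}}{(\cosh d)^{\nu}}\bigg)^{2/q}\bigg(\iint f^{q'}g^{q'}\bigg)^{1-2/q}\lesssim1 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:disp}
For $t\ne0$,
\[
\|U(t)f\|_{L^q}\lesssim\min\big(|t|^{-\delta},|t|^{-3/2}\big)\|f\|_{L^{q'}} .
\]
In particular \eqref{eq:disp} holds, since $\delta\le2/p<1$.
\end{prop}

\begin{proof}
Let $f,g\in C_0^\infty$. The functions $\langle e^{\tau\Delta}f,g\rangle$ and $\iint K_\tau(\cosh d)f\overline g$ are holomorphic for $\RE\tau>0$, the second by \eqref{eq:G}. They agree for $\tau>0$, so $K_\tau(\cosh d)$ is the kernel of $e^{\tau\Delta}$ whenever $\RE\tau>0$.

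For $|\tau|\le1$, interpolate between the $L^1\to L^\infty$ bound of Lemma~\ref{lem:kernel} and $\|e^{\tau\Delta}\|_{L^2\to L^2}\le1$ to get $\|e^{\tau\Delta}\|_{L^{q'}\to L^q}\lesssim|\tau|^{-\delta}$. For $|\tau|\ge1$, the two lemmas with $2\rho/q<\mu<\rho$ give the bound $|\tau|^{-3/2}$. Let $\tau\to it$.
\end{proof}

\subsection{Strichartz estimates}

Let $I$ be an interval, $t_0\in\overline I$, and
\[
\D f(t)=\int_{t_0}^tU(t-s)f(s)\,ds,
\]
time integrals being understood in the weak sense. Below, $L^aL^b$ stands for $L^a(I;L^b)$, and the constants do not depend on $I$ or $t_0$.

\begin{cor}\label{cor:stri}
{\rm1.} If $p\le a<\infty$ and $1/b=1/a+1-2/p$, then
\[
\|\D f\|_{L^aL^q}\lesssim\|f\|_{L^bL^{q'}} .
\]
{\rm2.} We have
\[
\|U(\cdot)\varphi\|_{L^pL^q}\lesssim\|\varphi\|_{L^2}\quad;\quad\Big\|\int_IU(-s)f(s)\,ds\Big\|_{L^2}\lesssim\|f\|_{L^{p'}L^{q'}} .
\]
{\rm3.} Let $\varphi\in L^2$, $f\in L^{p'}L^{q'}$ and $u=U(\cdot)\varphi-i\D f$. Then $U(-t)u(t)$ extends to a continuous map $\overline I\to L^2$, equal to $\varphi$ at $t_0$, and
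\begin{equation}\label{eq:mass}
\|u(t)\|_{L^2}^2=\|\varphi\|_{L^2}^2+2\IM\int_{t_0}^t\langle f(s),u(s)\rangle\,ds .
\end{equation}
\end{cor}

\begin{proof}
The first point follows from \eqref{eq:disp} and the Hardy--Littlewood--Sobolev inequality. Note that $b=p'$ when $a=p$. The same two inequalities give
\[
\Big\|\int_IU(-s)f(s)\,ds\Big\|_{L^2}^2=\iint_{I\times I}\langle U(t-s)f(s),f(t)\rangle\,ds\,dt\lesssim\|f\|_{L^{p'}L^{q'}}^2,
\]
and the other estimate of the second point is dual to this one. Applied on subintervals, this bound yields the continuity of $U(-t)u(t)$ on $\overline I$. For $f$ smooth and compactly supported, \eqref{eq:mass} is obtained by differentiating $\|U(-t)u(t)\|_{L^2}^2$. It extends by density, because $\D$ maps $L^{p'}L^{q'}$ continuously into $L^\infty L^2\cap L^pL^q$.
\end{proof}

\subsection{The fixed point argument}

Define $\gamma$ and the norm $\|\cdot\|_I$ by
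\[
\frac{2\si}\gamma=1-\frac2p\quad;\quad\|u\|_I=\|u\|_{L^\gamma(I;L^q)} .
\]
Then $2<p\le q\le\gamma<\infty$, and $p=q=\gamma$ if $\si\le2/n$. Since $1/q'=(2\si+1)/q$, H\"older's inequality in space gives
\begin{equation}\label{eq:F}
\begin{aligned}
\|F(u)-F(v)\|_{L^{q'}}&\lesssim(\|u\|_{L^q}+\|v\|_{L^q})^{2\si}\|u-v\|_{L^q},\\
\|F(u)\|_{W^{1,q'}}&\lesssim\|u\|_{L^q}^{2\si}\|u\|_{W^{1,q}} .
\end{aligned}
\end{equation}
H\"older's inequality in time then gives
\begin{equation}\label{eq:F2}
\|F(u)\|_{L^{p'}W^{1,q'}}\lesssim\|u\|_I^{2\si}\|u\|_{L^pW^{1,q}} .
\end{equation}
Apply Corollary~\ref{cor:stri} with $a=\gamma$, and then with $a=p$ after commuting $\Lambda$ with $U(t)$. For some constant $C_0$, we obtain
\begin{align}
\|\Phi(u)-\Phi(v)\|_I&\le C_0(\|u\|_I+\|v\|_I)^{2\si}\|u-v\|_I,\label{eq:lip}\\
\|\Phi(u)\|_{L^pW^{1,q}}&\le C_0\|\varphi\|_{H^1}+C_0\|u\|_I^{2\si}\|u\|_{L^pW^{1,q}} .\label{eq:reg}
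\end{align}
We fix $\eta>0$ by $C_0(4\eta)^{2\si}=1/2$.

\begin{prop}\label{prop:fix}
Let $I$ be an interval, $t_0\in\overline I$ and $\varphi\in L^2$.\\
{\rm1.} Equation \eqref{eq:duhamel} has at most one solution in $L^\gamma(I;L^q)$.\\
{\rm2.} If $\|U(\cdot)\varphi\|_I\le\eta$, it has one, and $\|u\|_I\le2\eta$.\\
{\rm3.} If in addition $\varphi\in H^1$, then $\|u\|_{L^pW^{1,q}}\le2C_0\|\varphi\|_{H^1}$, and $U(-t)u(t)$ extends to a continuous map $\overline I\to H^1$, equal to $\varphi$ at $t_0$.
\end{prop}

\begin{proof}
Given two solutions, cut $I$ into finitely many intervals on which both have norm at most $2\eta$, with $t_0$ among the endpoints. By \eqref{eq:lip}, the solutions agree on each interval in turn, starting from $t_0$.

If $\|\Phi(0)\|_I=\|U(\cdot)\varphi\|_I\le\eta$, then \eqref{eq:lip} shows that $\Phi$ is a contraction of the ball $\{\|u\|_I\le2\eta\}$ into itself. If $\varphi\in H^1$, then \eqref{eq:reg} bounds the iterates $\Phi^j(0)$ by $2C_0\|\varphi\|_{H^1}$ in $L^pW^{1,q}$. Their limit obeys the same bound, by weak compactness. The last assertion follows from \eqref{eq:F2} and the third point of Corollary~\ref{cor:stri}, applied to $\Lambda u$.
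\end{proof}

\section{Scattering for small data in $L^2(\HH^n)$}\label{sec:small}

We prove Theorem~\ref{theo:L2}. Here $p=q=\gamma$, so $\|U(\cdot)\varphi\|_\R\lesssim\|\varphi\|_{L^2}$ by Corollary~\ref{cor:stri}. For $\epsilon$ small, Proposition~\ref{prop:fix} gives a unique solution in $L^q(\R\times\HH^n)$. Then $F(u)\in L^{q'}(\R\times\HH^n)$, and $\langle F(u),u\rangle$ is real. The remaining assertions are the third point of Corollary~\ref{cor:stri}, with $u_\pm$ the values of $U(-t)u(t)$ at $t=\pm\infty$.\qed

\section{Wave operators in $H^1(\HH^n)$}\label{sec:wave}

\subsection{The Cauchy problem}

Let $E(v)=\|\nabla v\|_{L^2}^2+\frac2q\|v\|_{L^q}^q$ be the energy.

\begin{prop}\label{prop:global}
For $t_0\in\R$ and $\varphi\in H^1$, \eqref{eq:nls} has exactly one solution $u\in C(\R;H^1)$. It belongs to $L^p_{\rm loc}(\R;W^{1,q})$, and $\|u(t)\|_{L^2}$ and $E(u(t))$ are constant. In particular, $u\in L^\infty(\R;H^1)$.
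\end{prop}

\begin{proof}
On a bounded interval, $C(\overline I;H^1)\subset L^\gamma(I;L^q)$ and $\|U(\cdot)\varphi\|_I\lesssim|I|^{1/\gamma}\|\varphi\|_{H^1}$. Proposition~\ref{prop:fix} therefore gives uniqueness, and existence for a time depending only on $\|\varphi\|_{H^1}$. It remains to prove the conservation laws, which allow us to iterate. That of the $L^2$ norm is \eqref{eq:mass}.

For the energy, we use a standard regularization. Let $J$ be a compact interval on which $u\in C(J;H^1)\cap L^p(J;W^{1,q})$. By \eqref{eq:F}, $F(u)\in C(J;H^{-1})\cap L^2(J;W^{1,q'})$. Set $u_\eps=e^{\eps\Delta}u$ and $F_\eps=e^{\eps\Delta}F(u)$. Then
\begin{equation}\label{eq:eps}
u_\eps\in C^1(J;H^2),\qquad i\dd_tu_\eps+\Delta u_\eps=F_\eps,
\end{equation}
and since $e^{\eps\Delta}$ commutes with $\Lambda$, we have as $\eps\to0$
\begin{equation}\label{eq:conv}
u_\eps\to u\text{ in }C(J;H^1)\cap L^2(J;W^{1,q}),\qquad F_\eps\to F(u)\text{ in }L^2(J;W^{1,q'}).
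\end{equation}
Let $R_\eps=F(u_\eps)-F_\eps$ and $g=\Lambda^{-1}\dd_tu=i\Lambda^{-1}(u-F(u))-i\Lambda u$. By \eqref{eq:eps},
\[
\frac d{dt}E(u_\eps)=2\RE\langle-\Delta u_\eps+F(u_\eps),\dd_tu_\eps\rangle=2\RE\langle R_\eps,\dd_tu_\eps\rangle=2\RE\langle\Lambda R_\eps,e^{\eps\Delta}g\rangle .
\]
The embeddings $W^{1,q'}\subset L^2$ and $H^1\subset L^q$ show that $g\in L^2(J;L^q)$, so $e^{\eps\Delta}g\to g$ in that space. By \eqref{eq:F} and \eqref{eq:conv}, $R_\eps$ is bounded in $L^2(J;W^{1,q'})$ and tends to zero in $L^2(J;L^{q'})$. Hence $\Lambda R_\eps\to0$ weakly in $L^2(J;L^{q'})$. Integrating in time and letting $\eps\to0$, we find that $E(u)$ is constant on $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:wave}}

Since $p\le\gamma$, the space $L^pL^q\cap L^\infty H^1$ is contained in $L^\gamma L^q$. So the class in the theorem is a uniqueness class, and
\begin{equation}\label{eq:free}
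\|U(\cdot)\varphi\|_\R\lesssim\|\varphi\|_{H^1} .
\end{equation}
Take $T$ so large that $\|U(\cdot)u_-\|_{]-\infty,-T]}\le\eta/2$. Proposition~\ref{prop:fix} gives a solution $u$ in this class, with $U(-t)u(t)\to u_-$ in $H^1$ as $t\to-\infty$. Proposition~\ref{prop:global} extends it to $\R$.

Let $v\in C(\R;H^1)$ be a solution with the same limit. For $s$ near $-\infty$, \eqref{eq:free} gives $\|U(\cdot-s)v(s)\|_{[s,-T]}\le\eta$. By Proposition~\ref{prop:fix} with $t_0=s$, the norms of $v$ in $L^\gamma([s,-T];L^q)$ and $L^p([s,-T];W^{1,q})$ are bounded independently of $s$. Thanks to \eqref{eq:F2}, we may let $s\to-\infty$ in Duhamel's formula. Thus $v$ solves \eqref{eq:duhamel} with $t_0=-\infty$ and $\varphi=u_-$, and $v=u$.\qed

\section{Morawetz estimate in $\HH^n$}\label{sec:morawetz}

\begin{prop}\label{prop:mor}
Every solution $u\in C(\R;H^1)$ satisfies \eqref{eq:mono}, and
\begin{equation}\label{eq:mor}
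\frac{(n-1)\si}{\si+1}\int_\R\|u(t)\|_{L^q}^q\,dt\le2\sup_{t\in\R}\|u(t)\|_{L^2}\|\nabla u(t)\|_{L^2}<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $A=y\dd_y-\rho$. For $h\in C_0^1$ we have $\int y\dd_yh\,d\Omega=2\rho\int h\,d\Omega$, so $A$ is skew-symmetric. Moreover,
\[
\Delta=A^2-\rho^2+y^2\Delta_x\quad;\quad y\nabla_xA=(A-1)\,y\nabla_x .
\]
Let $v\in C_0^\infty$. By skew-symmetry, $\RE\langle Av,(A^2-\rho^2)v\rangle=0$. Integrating by parts in $x$, and then in $y$, we obtain respectively
\begin{align}
\RE\langle Av,\Delta v\rangle&=-\RE\big\langle(A-1)\,y\nabla_xv,\,y\nabla_xv\big\rangle=\|y\nabla_xv\|_{L^2}^2,\label{eq:id1}\\
\RE\langle Av,F(v)\rangle&=\int_{\HH^n}\Big(\frac1q\,y\dd_y|v|^q-\rho|v|^q\Big)d\Omega=-\frac{\rho\si}{\si+1}\|v\|_{L^q}^q .\label{eq:id2}
\end{align}
Since $|\nabla v|^2=|y\nabla_xv|^2+|y\dd_yv|^2$, these identities extend by density to $v\in H^2$ and $v\in W^{1,q}$ respectively.

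Set $M(v)=\IM\langle Av,v\rangle=\IM\int\overline v\,y\dd_yv\,d\Omega$, so that $|M(v)|\le\|v\|_{L^2}\|\nabla v\|_{L^2}$. By \eqref{eq:eps} and \eqref{eq:id1},
\[
\frac d{dt}M(u_\eps)=2\IM\langle Au_\eps,\dd_tu_\eps\rangle=-2\|y\nabla_xu_\eps\|_{L^2}^2+2\RE\langle Au_\eps,F_\eps\rangle .
\]
Integrate over $J=[t_1,t_2]$, pass to the limit by \eqref{eq:conv}, and use \eqref{eq:id2}:
\[
M(u(t_1))-M(u(t_2))=\int_{t_1}^{t_2}\Big(2\|y\nabla_xu\|_{L^2}^2+\frac{2\rho\si}{\si+1}\|u\|_{L^q}^q\Big)dt .
\]
This is \eqref{eq:mono}, and \eqref{eq:mor} follows from Proposition~\ref{prop:global}.
\end{proof}

\begin{rema}
The field $y\dd_y$ is the gradient of $\log y$, and $-\log y$ is a Busemann function: it measures the distance from a point at infinity. Its average under the rotations about a point is radial and has Laplacian $n-1$. Up to normalization, this average is therefore the weight of \cite{IS}. The computation is short because the average need not be taken.
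\end{rema}

\section{Asymptotic completeness in $H^1(\HH^n)$}\label{sec:CA}

We prove Theorem~\ref{theo:CA}. Let $u$ be the solution given by Proposition~\ref{prop:global}, and $B=\|u\|_{L^\infty(\R;H^1)}$. The function $t\mapsto\|u(t)\|_{L^q}$ is bounded, and it lies in $L^q(\R)$ by \eqref{eq:mor}. As $\gamma\ge q$, we get $\|u\|_\R<\infty$.

Cut $\R$ into finitely many intervals $I_j$ with $\|u\|_{I_j}\le2\eta$. On a compact interval $J\subset I_j$, apply \eqref{eq:reg} to Duhamel's formula started from a point of $J$:
\[
\|u\|_{L^p(J;W^{1,q})}\le C_0B+\frac12\|u\|_{L^p(J;W^{1,q})} .
\]
The left side is finite, hence at most $2C_0B$. Therefore $u\in L^p(\R;W^{1,q})$, and $F(u)\in L^{p'}(\R;W^{1,q'})$ by \eqref{eq:F2}. The third point of Corollary~\ref{cor:stri}, applied to $\Lambda u$, shows that $U(-t)u(t)$ has limits $u_\pm$ in $H^1$ as $t\to\pm\infty$. Since $U(t)$ is unitary on $H^1$, this is the asserted convergence.
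\smallbreak

Finally, let $n=3$. If $q\le4$, then $p\le4$, and both $W^{1,q}$ and $H^1$ embed in $L^4$. So $u\in L^p(\R;L^4)\cap L^\infty(\R;L^4)\subset L^4(\R\times\HH^3)$. If $q>4$, H\"older's inequality gives
\[
\|u(t)\|_{L^4}^4\le\|u(t)\|_{L^2}^{4-3/\delta}\|u(t)\|_{L^q}^{3/\delta},
\]
and the right side is integrable because $3/\delta\ge p$.\qed

\appendix

\section{On the time exponent in Theorem~\ref{theo:wave}}\label{sec:exponent}

This appendix is not used above. It shows that $p$ cannot be replaced by $q=2\si+2$ when the two differ.

\begin{prop}
Let $2/n<\si<2/(n-2)$ and $t_0=-\infty$. There is a radial $\varphi\in H^1$ such that \eqref{eq:duhamel} has no solution in $L^\infty(I;H^1)\cap L^q(I;W^{1,q})$ on any interval $I=\,]-\infty,-T]$.
\end{prop}

\begin{proof}
If $u$ is such a solution, then $F(u)\in L^q(I;W^{1,q'})$ by \eqref{eq:F}. The bound in Proposition~\ref{prop:disp} is integrable in time, so $\D F(u)\in L^q(I;W^{1,q})$ by Young's inequality. Hence $U(\cdot)\Lambda\varphi\in L^q(I\times\HH^n)$.

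Suppose that this happens for every radial $\varphi\in H^1$. Then the closed, convex, symmetric sets
\[
\big\{f\in L^2_{\rm rad}\ ;\ \|U(\cdot)f\|_{L^q(]-\infty,-N]\times\HH^n)}\le N\big\},\qquad N=1,2,\dots,
\]
cover $L^2_{\rm rad}$. By Baire's theorem, one of them contains a ball centered at the origin. Translating in time, we infer $\|U(\cdot)f\|_{L^q(\R\times\HH^n)}\le C\|f\|_{L^2}$ for all radial $f$.

Take $f_\lambda=\lambda^{-n/2}\chi(r/\lambda)$, where $r$ is the distance to the origin, $0\ne\chi\in C_0^\infty(]1,2[)$ and $0<\lambda\le1$. Then $\|f_\lambda\|_{L^2}\approx1$, $\|\Delta f_\lambda\|_{L^2}\lesssim\lambda^{-2}$ and $\|f_\lambda\|_{L^{q'}}\lesssim\lambda^\delta$. For $|t|\le c\lambda^2$ with $c$ small, it follows that $|\langle U(t)f_\lambda,f_\lambda\rangle|\gtrsim1$, and so $\|U(t)f_\lambda\|_{L^q}\gtrsim\lambda^{-\delta}$. Thus $\lambda^{2-q\delta}$ remains bounded as $\lambda\to0$, which contradicts $q\delta=n\si>2$.
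\end{proof}

\end{document}
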